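\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\dft}{def}

\begin{document}

\title{Cones, Caps, and Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Atiyah--LeBrun inequality for Einstein edge-cone metrics on compact $4$-manifolds, and of the Gauss--Bonnet and signature formul{\ae} behind it. When the singular surface is opened up into a disk bundle, the Levi-Civita connection extends to a smooth connection on the whole manifold. The classical Chern--Weil formula then applies, and the correction terms come from a single elementary integral over the disks.
\end{abstract}

\section{Introduction}

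A Riemannian metric is called \emph{Einstein} when its Ricci tensor is a constant multiple of the metric. On a compact oriented $4$-manifold $M$, the existence of such a metric forces the Euler characteristic and signature to obey the Hitchin--Thorpe inequalities $(2\chi\pm3\tau)(M)\geq 0$; see \cite{bes,hit,tho}. Atiyah and LeBrun \cite{al} determined how these change when the metric has a cone singularity along a surface. This note gives a simpler proof of their result.

Let $\Sigma\subset M$ be a compact, smoothly embedded surface, not necessarily connected, and let $\beta>0$. Consider local coordinates $(y^1,y^2,x^1,x^2)$ in which $\Sigma=\{y=0\}$, and write $y^1+iy^2=\rho e^{i\theta}$. Call a function \emph{conormal} if it is smooth off $\Sigma$, and if it and all its iterated derivatives by $\rho\,\partial_\rho$, $\partial_\theta$, $\partial_{x^j}$ are locally bounded near $\Sigma$. A smooth metric $g$ on $M-\Sigma$ is an \emph{edge-cone metric of cone angle $2\pi\beta$} if every point of $\Sigma$ has such coordinates in which
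\begin{equation}\label{edge}
g=d\rho^2+\beta^2\rho^2(d\theta+u)^2+w+\rho^{1+\varepsilon}h .
\end{equation}
Here $\varepsilon>0$, the $1$-form $u=u_j(x)dx^j$ and the metric $w=w_{jk}(x)dx^jdx^k$ are smooth, and $h$ has conormal components in the coordinates $(y,x)$. This is the definition of \cite{al}, except that we ask for boundedness where they ask for continuity. No compatibility between different charts is assumed. An edge-cone metric is Einstein if it is so on $M-\Sigma$.

\begin{main}[Atiyah--LeBrun]\label{A}
Let $M$ be a smooth compact oriented $4$-manifold, and $\Sigma\subset M$ a compact oriented embedded surface. If there is an Einstein edge-cone metric of cone angle $2\pi\beta$ on $(M,\Sigma)$, then, for both signs,
$$(2\chi\pm3\tau)(M)\geq(1-\beta)\left(2\chi(\Sigma)\pm(1+\beta)[\Sigma]^2\right).$$
\end{main}

The substance of the theorem lies in two integral formul{\ae}, Theorems \ref{gb} and \ref{sig} below, which hold for every edge-cone metric. In \cite[\S 2]{al}, a first-variation argument shows that the integrals do not depend on the metric, and they are then evaluated on a model built from K\"ahler potentials. A second proof of the signature formula \cite[\S 3]{al} uses the $G$-signature theorem and cobordism. Albin and Gell-Redman \cite{agr} recover that formula from adiabatic limits of eta invariants, while Cibotaru and Moroianu \cite{cm} use transgression forms to prove a Gauss--Bonnet theorem for a general class of edge metrics. For conical K\"ahler metrics, see Song and Wang \cite{sw}.

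Our proof pulls $TM$ back by a map $M\to M$ that collapses a disk bundle onto $\Sigma$. If the map is infinitely flat at the boundary of the disk bundle, the pulled-back Levi-Civita connection extends \emph{smoothly} over the disks, as a sum of two $\mathbf{SO}(2)$ connections. The Chern--Weil formula on the closed manifold $M$ then gives both formul{\ae} at once. We need no comparison metric, curvature estimate, boundary term, or limit of integrals.

Several ingredients have precedents. The asymptotic splitting of the connection in Lemma \ref{split} appears for product-type metrics in \cite[\S 2.1]{agr}, and its stability under smooth second-order perturbations is proved in \cite{cm}. Rounding off the cones of a \emph{metric} is a familiar device, used in \cite{fs,al} and recently in \cite{ls,csck}; we round off only the connection, and allow it to have torsion. Abelian models of this kind underlie the Chern--Weil formula of Kronheimer and Mrowka \cite{km} for connections singular along a surface. Our change of radial variable is the logarithmic blow-up of \cite{hmm}. What we add is the assembly of these ideas into one smooth connection on $M$.

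The integral formul{\ae} are proved in \S\ref{caps}. Theorem \ref{A} and its equality case follow in \S\ref{einstein}.

\section{Curvature Integrals and Caps}\label{caps}

Let $M$ and $\Sigma$ be compact and oriented, and let $g$ be any edge-cone metric of cone angle $2\pi\beta$ on $(M,\Sigma)$. The following are Theorems 2.1 and 2.2 of \cite{al}.

\begin{thm}\label{gb}
The Euler characteristics of $M$ and $\Sigma$ satisfy
$$\chi(M)-(1-\beta)\chi(\Sigma)=\frac1{8\pi^2}\int_{M-\Sigma}\left(\frac{s^2}{24}+|W|^2-\frac{|\mathring r|^2}{2}\right)d\mu .$$
\end{thm}

\begin{thm}\label{sig}
The signature of $M$ and the self-intersection of $\Sigma$ satisfy
$$\tau(M)-\frac13(1-\beta^2)[\Sigma]^2=\frac1{12\pi^2}\int_{M-\Sigma}\left(|W_+|^2-|W_-|^2\right)d\mu .$$
\end{thm}

As usual, $s$ is the scalar curvature, $\mathring r$ is the trace-free Ricci tensor, and $W=W_++W_-$ is the Weyl curvature, normed as an endomorphism of $\Lambda^2=\Lambda^+\oplus\Lambda^-$. Put
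$$\dft_\pm=2(1-\beta)\chi(\Sigma)\pm(1-\beta^2)[\Sigma]^2 .$$
The two theorems are then multiples of the sum and the difference of the identities
\begin{equation}\label{goal}
(2\chi\pm3\tau)(M)-\dft_\pm=\frac1{4\pi^2}\int_{M-\Sigma}\left(\frac{s^2}{24}+2|W_\pm|^2-\frac{|\mathring r|^2}{2}\right)d\mu .
\end{equation}

We will use two classical facts. Let $E\to M$ be an oriented rank-$4$ bundle with a metric and a compatible connection, whose curvature matrix in an oriented orthonormal frame is $(F_{ab})$. Set
$$\Upsilon_\pm=\pm\left[(F_{12}\pm F_{34})^2+(F_{13}\pm F_{42})^2+(F_{14}\pm F_{23})^2\right].$$
First, by Chern--Weil theory \cite[Appendix C]{ms}, $\Upsilon_\pm/4\pi^2$ is a global $4$-form representing $2e(E)\pm p_1(E)$. The classes $e(TM)$ and $p_1(TM)$ evaluate to $\chi(M)$ and $3\tau(M)$, so whenever $E\cong TM$ as an oriented bundle,
\begin{equation}\label{cw}
\int_M\Upsilon_\pm=4\pi^2(2\chi\pm3\tau)(M).
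\end{equation}
Second, for a Levi-Civita connection one has the pointwise identity
\begin{equation}\label{point}
\Upsilon_\pm=\left(\frac{s^2}{24}+2|W_\pm|^2-\frac{|\mathring r|^2}{2}\right)d\mu .
\end{equation}
Indeed, the three $2$-forms being squared are $\sqrt2$ times the images of an orthonormal basis of $\Lambda^\pm$ under the curvature operator. The $\Lambda^\pm\to\Lambda^\pm$ block of that operator is $W_\pm+s/12$, and its $\Lambda^\pm\to\Lambda^\mp$ block has squared norm $|\mathring r|^2/4$; see \cite{bes}.

We begin with a local description of the Levi-Civita connection $\nabla$ of $g$. Take a chart as in \eqref{edge}. We may assume that $\varepsilon\leq1$ and, after reflecting coordinates, that $x$ and $(y,x)$ are positively oriented. Choose an oriented $w$-orthonormal frame $\xi_3,\xi_4$ on $\Sigma$, with Levi-Civita connection form $\gamma$, so that $\nabla^w\xi_3=\gamma\otimes\xi_4$. Put $\eta=d\theta+u$, and consider the frame
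\begin{equation}\label{frame}
\begin{aligned}
e_1&=\partial_\rho=\cos\theta\,\partial_{y^1}+\sin\theta\,\partial_{y^2},\\
e_2&=(\beta\rho)^{-1}\partial_\theta=\beta^{-1}(-\sin\theta\,\partial_{y^1}+\cos\theta\,\partial_{y^2}),\\
e_j&=\xi_j-\beta\rho\,u(\xi_j)\,e_2\qquad(j=3,4).
\end{aligned}
\end{equation}
Its dual coframe consists of $e^1=d\rho$, $e^2=\beta\rho\,\eta$, and the coframe $e^3,e^4$ dual to $\xi_3,\xi_4$. The matrix expressing $(e_a)$ in terms of $(\partial_y,\partial_x)$ is a smooth invertible function of $(\rho,\theta,x)$, even at $\rho=0$. For any function $\phi$, set
$$A(\phi)=\begin{pmatrix}0&-\phi\eta&0&0\\ \phi\eta&0&0&0\\0&0&0&-\gamma\\0&0&\gamma&0\end{pmatrix}.$$
We write $O(\rho^k)$ for $\rho^k$ times a \emph{conormal} function.

\begin{lem}\label{split}
In the frame \eqref{frame}, we have $g(e_a,e_b)=\delta_{ab}+O(\rho^{1+\varepsilon})$, and the connection matrix of $\nabla$ is $A(\beta)+\sum_c O(\rho^{\varepsilon})\,e^c$.
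\end{lem}

\begin{proof}
The first assertion restates \eqref{edge}. For the second, define a connection $\nabla'$ by $\nabla'e_b=\sum_aA(\beta)_{ab}\otimes e_a$. Its torsion $T$ has components $T^a=de^a+\sum_bA(\beta)_{ab}\wedge e^b$, namely
$$T^1=T^3=T^4=0,\qquad T^2=\beta\rho\,du .$$
Hence the frame components of $T$ are $O(\rho)$. Since $A(\beta)$ is skew, only the $O(\rho^{1+\varepsilon})$ part of $g$ contributes to $\nabla'g$. Each $e_c$ maps $O(\rho^k)$ into $O(\rho^{k-1})$, and $A(\beta)(e_c)=O(\rho^{-1})$, so the frame components of $\nabla'g$ are $O(\rho^\varepsilon)$. Koszul's formula
\begin{align*}
2g(\nabla_XY-\nabla'_XY,Z)={}&(\nabla'_Xg)(Y,Z)+(\nabla'_Yg)(X,Z)-(\nabla'_Zg)(X,Y)\\
&-g(T(X,Y),Z)+g(T(X,Z),Y)+g(T(Y,Z),X)
\end{align*}
now shows that those of $\nabla-\nabla'$ are $O(\rho^\varepsilon)$ as well.
\end{proof}

We now make room for a cap, and extend the connection over it.

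\begin{prop}\label{cap}
There are a closed tubular neighborhood $D$ of $\Sigma$, a smooth map $f:M\to M$ homotopic to the identity, and a smooth metric and compatible connection on $E=f^*TM$, with the following properties.
\begin{enumerate}
\item[\rm(i)] The map $f$ restricts to an orientation-preserving diffeomorphism $M-D\to M-\Sigma$. Over $M-D$, the metric and connection are the pull-backs of $g$ and $\nabla$.
\item[\rm(ii)] The connection satisfies $\int_D\Upsilon_\pm=4\pi^2\dft_\pm$.
\end{enumerate}
\end{prop}

\begin{proof}
Identify a neighborhood of $\Sigma$ with the normal bundle $\varpi:N\to\Sigma$. Choose any inner product on $N$, write $t=|v|$ for $v\in N$, and let $D=\{t\leq1\}$. Choose a smooth function $\psi$ with $\psi'>0$ on $(1,\infty)$ and
$$\psi(t)=0\ \ (t\leq1),\qquad\psi(t)=e^{-1/(t-1)}\ \ (1<t\leq2),\qquad\psi(t)=t\ \ (t\geq3).$$
Let $f(v)=\psi(t)v/t$ on $N$, and let $f$ be the identity elsewhere. Then $f$ is homotopic to the identity, equals $\varpi$ on $D$, and maps $M-D$ diffeomorphically onto $M-\Sigma$, preserving orientation. Define the metric and connection over $M-D$ by (i). We will extend them over $D$ one chart at a time, and then check that the extensions agree.

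\medskip\noindent\emph{Crossing $\partial D$.}
Let $U\subset N$ be the domain of a chart as above. The function $z=y^1+iy^2$ vanishes transversely along $\Sigma$. By Taylor's theorem, there is therefore a smooth nowhere-zero function $\zeta$ on $f^{-1}(U)-\Sigma$ with
$$z\circ f=\psi(t)\,\zeta,\qquad\text{and}\qquad\zeta(v)=dz(v)/t\ \text{ on }D-\Sigma .$$
So the pull-backs $\rho=\psi(t)|\zeta|$, $\theta=\arg\zeta$ and $x$ extend smoothly to $f^{-1}(U)-\Sigma$. Consequently, so do the forms $\eta,\gamma,e^c$, and \eqref{frame} defines a smooth frame of $E$ there. On $D-\Sigma$ we have $\rho=0$ and $x=x\circ\varpi$, while $\theta$ is the polar angle of the linear fiber coordinate $dz$.

If $a=O(\rho^\varepsilon)$, then the coefficients in
$$da=(\rho\,\partial_\rho a)\,d\log\rho+(\partial_\theta a)\,d\theta+(\partial_{x^j}a)\,dx^j$$
are again $O(\rho^\varepsilon)$. For $1<t<2$, the form $d\log\rho$ pulls back to $(t-1)^{-2}dt+d\log|\zeta|$. By induction, each partial derivative of $a\circ f$ is thus bounded, locally near $\partial D$, by an expression $C(t-1)^{-m}e^{-\varepsilon/(t-1)}$. Hence $a\circ f$ extends smoothly by zero over $D$. This applies to every error term in Lemma \ref{split}. The metric and connection therefore extend smoothly to $f^{-1}(U)-\Sigma$ if we declare that, on $D-\Sigma$, the frame $(e_a)$ is orthonormal and has connection matrix $A(\beta)$.

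\medskip\noindent\emph{Crossing $\Sigma$.}
Fix a smooth positive function $\phi(t)$ that equals $1$ near $t=0$ and $\beta$ near $t=1$. Modify the extension on $D-\Sigma$ by declaring instead that
\begin{equation}\label{decl}
\Big(e_1,\ \frac{\beta}{\phi}\,e_2,\ e_3,\ e_4\Big)\ \text{ is orthonormal, with connection matrix }A(\phi).
\end{equation}
Nothing changes near $\partial D$. Near $\Sigma$, \eqref{frame} shows that the new frame is obtained from $(\partial_{y^1},\partial_{y^2},\xi_3,\xi_4)$ by rotating the first two vectors through the angle $\theta$. The latter frame is smooth across $\Sigma$. It is orthonormal, and the connection forms of its two blocks are $\eta-d\theta=u$ and $\gamma$. So the metric and connection extend smoothly across $\Sigma$.

\medskip\noindent\emph{Independence of the chart.}
Along $\partial D$, the metric and connection are determined by $g$, by continuity. At $v\in\partial D$, the vectors $e_3,e_4$ span $T\Sigma$, on which the metric is $w$. The vector $e_1$ is the unit vector orthogonal to $T\Sigma$ whose image in $N$ is a positive multiple of $v$, and the orientation then determines $e_2$. Finally, $\beta\eta=\langle\nabla e_1,e_2\rangle$. Thus $w,e_1,e_2,\eta$ do not depend on the chart along $\partial D$. Nor do they on $D-\Sigma$, where they are pulled back from $\partial D$ by radial projection. Since \eqref{decl} involves only these data and the Levi-Civita connection of $w$, the local extensions agree.

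\medskip\noindent\emph{The integral.}
The curvature of $A(\phi)$ has $F_{12}=-d(\phi\eta)$ and $F_{34}=-d\gamma$, and no entries outside these two blocks. Because $u$ and $\gamma$ are pulled back from a surface,
$$\Upsilon_\pm=\pm\left(d\phi\wedge\eta+\phi\,du\pm d\gamma\right)^2=2\,d\phi\wedge d\theta\wedge\left(d\gamma\pm\phi\,du\right)$$
on $D-\Sigma$. As $\phi$ runs from $1$ to $\beta$, integration over the fibers gives
$$\int_D\Upsilon_\pm=2\pi\int_\Sigma\left[2(\beta-1)\,d\gamma\pm(\beta^2-1)\,du\right].$$
We saw that $\gamma$ and $u$ are the local connection forms of metric connections on the oriented plane bundles $T\Sigma$ and $T\Sigma^\perp\cong N$. Hence $\int_\Sigma d\gamma=-2\pi\chi(\Sigma)$ and $\int_\Sigma du=-2\pi[\Sigma]^2$, which proves (ii).
\end{proof}

Since $f$ is homotopic to the identity, $E\cong TM$ as an oriented bundle. Formula \eqref{cw} and Proposition \ref{cap} therefore give
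$$4\pi^2(2\chi\pm3\tau)(M)=\int_{M-D}\Upsilon_\pm+\int_D\Upsilon_\pm=\int_{M-\Sigma}\Upsilon_\pm(\nabla)+4\pi^2\dft_\pm .$$
The last integral converges absolutely, because its integrand pulls back to the restriction of a smooth form on $M$. By \eqref{point}, this is \eqref{goal}, and Theorems \ref{gb} and \ref{sig} are proved.

The non-orientable cases noted in \cite{al} need no further work. Reversing the local orientations of $\Sigma$ and $N$ changes the signs of $e_2,e_4,\eta,\gamma$, and leaves the metric and connection \eqref{decl} unchanged. So the proof applies to non-orientable $\Sigma$, with $[\Sigma]^2$ read as the twisted Euler number of $N$. Theorem \ref{gb} for non-orientable $M$ follows by passing to the orientation cover, which doubles both sides.

\section{Defects and Einstein Metrics}\label{einstein}

Suppose now that $g$ is Einstein. Then $\mathring r=0$, and \eqref{goal} reads
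$$(2\chi\pm3\tau)(M)-\dft_\pm=\frac1{4\pi^2}\int_{M-\Sigma}\left(\frac{s^2}{24}+2|W_\pm|^2\right)d\mu\ \geq\ 0 .$$
Since $\dft_\pm=(1-\beta)\left(2\chi(\Sigma)\pm(1+\beta)[\Sigma]^2\right)$, this proves Theorem \ref{A}.

Equality holds for a given sign exactly when $s$ and $W_\pm$ vanish. As $\mathring r=0$, this says that the bundle $\Lambda^\pm$ is flat. Equivalently, $\Lambda^\pm$ has local parallel orthonormal frames, and these are the same thing as local hyper-K\"ahler structures. We have thus also recovered the refinement \cite[Theorem 4.1]{al}:

\begin{thm}
An Einstein edge-cone metric gives equality in Theorem \ref{A} for the sign $+$ if and only if it is locally hyper-K\"ahler on $M-\Sigma$, compatibly with the orientation of $M$. The same holds for the sign $-$ and the opposite orientation.
\end{thm}

\end{document}
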